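# How fast must Brownian motion spread in phase space?

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider Newtonian motion with $n$ degrees of freedom under a Gaussian white random force and a deterministic force of stiffness at most $\omega^2$. The deterministic force may be nonlinear, nonconservative and time dependent. We prove that the Liouville theorem breaks down at a minimal rate, set by the harmonic oscillator of frequency $\omega$. Up to half a period, the phase density never exceeds the peak of the harmonic transition density, and at long times this remains true to leading order. We also obtain an $H$ theorem between any two states: the phase area per degree of freedom grows by at least $W_R/n\omega$, up to an explicit additive constant, where $W_R$ is the mean work of the random force. The coefficient is optimal. With weak damping, no steady state has less entropy than the harmonic oscillator at equilibrium. All constants are independent of $n$.

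## 1) Introduction

Since Einstein's explanation of Brownian motion [1], a particle under random forces has been the basic example of an irreversible mechanical system. Regular Hamiltonian motion conserves the density $\rho$ along each path in phase space, and hence also the Boltzmann function $H=\int\rho\ln\rho$. A random force destroys both conservation laws.

Starting from a stochastic least action principle, Wang [2] proposed the relations

$$\rho(t)=\rho(t_0)e^{-\gamma W_R},\qquad \Delta H=-\gamma W_R, \tag{1}$$

where $W_R$ is the mean work of the random force and $\gamma$ is a constant. He checked the sign of $\Delta H$ for the free expansion of an ideal gas between two equilibrium states, and left arbitrary states open. How fast must the density fall? How much entropy must a given random work produce? Can a well-chosen force field prevent the spreading?

We study these questions for Newton's equation with unit mass and a white random force,

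$$dx=p\,dt,\qquad dp=[F(x,t)-\mu p]\,dt+\sigma\,dB,\qquad x,p\in\mathbb R^n. \tag{2}$$

Here $B$ is a standard Wiener process and $\sigma>0$. The friction $\mu$ is zero unless stated otherwise. The force is continuous and satisfies

$$|F(x,t)-F(x',t)|\le\omega^2|x-x'|. \tag{3}$$

That $H$ decreases under Eq.(2) with $\mu=0$ is classical. The difficulty is the rate. When noise acts on every coordinate, optimal rates follow from the inequalities of Stam and Costa [3,4], and Carlen and Loss [5] found the optimal decay of the density under incompressible drifts. These results do not apply here, because the noise acts only on momenta.

For Eq.(2), Kolmogorov [6] solved the free case. Two-sided Gaussian bounds for general forces are known [7,8], but on bounded time intervals and with unspecified constants that depend on the interval and on $n$. Bounds uniform in time were obtained for small drifts [9]. There are also sharp Harnack inequalities for some kinetic equations [10], and optimal density bounds for nondegenerate noise with bounded drift [11]. Hypocoercivity [12] gives rates of approach to a Gibbs state in the presence of friction, recently of optimal order [13,14].

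In this paper we determine optimal constants. Put $S=-H$ and

$$N=\frac{e^{S/n}}{2\pi e},\qquad a(t)=\frac{\sigma^2}{2\omega^2}\sqrt{\omega^2t^2-\sin^2\omega t}. \tag{4}$$

The entropy power $N$ is an effective phase area per degree of freedom. We prove the following for every force obeying Eq.(3).

- **Liouville theorem.** For $\omega t\le\pi$, $\rho\le[2\pi a(t)]^{-n}$. At long times, $\rho\le[(1+o(1))\,n\omega/2\pi W_R]^n$.
- **$H$ theorem.** Between any two times, $\Delta N\ge W_R/n\omega-3\pi\sigma^2/4\omega^2$.
- **Weak damping.** Every steady state at bath temperature $T$ has $S\ge n\ln(2\pi eT/\omega)$.

The harmonic oscillator attains the first bound, the last bound, and the leading coefficients of the two others. To our knowledge these results are new, even for $n=1$.

Several tools come from earlier work. Products of forward and backward solutions are classical, and were used for kinetic equations by Li and Lu [14]. Mixing forward and backward drifts is an idea of Lyons and Zheng [15]. The varying weight in Section 4b follows Gross's method [16,5]. Testing a transport map against a logarithmic gradient goes back to Cordero-Erausquin [17], and Lu [13] used the transport map of the position distribution.

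## 2) Stochastic action principle and random work

For $F=-\nabla V$ and a deterministic variation $\delta x$ vanishing at both ends, the Lagrangian action along Eq.(2) varies by $\delta A=-\sigma\int\delta x\cdot dB$. Its mean is zero. Eq.(2) is thus a realization of the averaged action principle and the random Newton equation of [2]. We do not assume the exponential path probability used there. By Itô's formula, the mean random work between times $s$ and $t$ is

$$W_R=\tfrac12 n\sigma^2(t-s)>0. \tag{5}$$

One of our results needs only a one-sided form of Eq.(3):

$$[F(x,t)-F(x',t)]\cdot(x-x')\ge-\omega^2|x-x'|^2. \tag{6}$$

In that case $F$ is still taken to be Lipschitz, but its Lipschitz constant enters no estimate. For a potential force, Eq.(6) means $\nabla^2V\le\omega^2$.

**Units and notation.** In all proofs we take units with $\omega=\sigma=1$. The unit of area is then $\sigma^2/\omega^2$. The initial state $z=(x,p)$ is independent of the noise. When entropy is discussed, this state has finite second moments, and $S=-\infty$ if it has no density.

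Split $S=S_x+S_{p|x}$ into the entropy of the position and the conditional entropy of the momentum. Define

$$N_x=\frac{e^{2S_x/n}}{2\pi e},\qquad N_{p|x}=\frac{e^{2S_{p|x}/n}}{2\pi e},\qquad I=\frac1n\int\frac{|\nabla_p\rho|^2}{\rho}.$$

Then $N^2=N_xN_{p|x}$. Integration by parts in the Fokker-Planck equation gives

$$S'=n\,(I/2-\mu). \tag{7}$$

Stam's inequality [3] states that, for a density on $\mathbb R^n$, the entropy power times the Fisher information per coordinate is at least 1. Applying it at fixed $x$ and using Jensen's inequality, we get

$$N_{p|x}\ge1/I. \tag{8}$$

**The harmonic oscillator.** For $F=-x$, the density $k_t$ issued from the origin is Gaussian. Each pair $(x_j,p_j)$ has covariance

$$C(t)=\begin{pmatrix}b&\frac12\sin^2t\\ \frac12\sin^2t&t-b\end{pmatrix},\qquad b(t)=\int_0^t\sin^2r\,dr,\qquad \det C=a^2. \tag{9}$$

So $\max k_t=[2\pi a(t)]^{-n}$. If a Gaussian initial state is carried by the noiseless flow to a covariance proportional to $C(t)$, then $N(t)-N(0)=a(t)$. The entropy of the oscillator grows like $n\ln t$, while $W_R$ is linear in $t$. Eq.(1) with constant $\gamma$ therefore cannot hold for Eq.(2).

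**Regularity.** It suffices to treat smooth forces whose $x$-derivatives are bounded, and positive data in the Schwartz class. Indeed, mollifying $F$ preserves Eqs.(3) and (6). An initial law can be truncated and convolved with a small Gaussian, with no loss of entropy in the limit. The solutions then converge in mean square by Gronwall's lemma. Density bounds pass to this limit. So do our entropy bounds, since the entropy at later times is upper semicontinuous.

For such data, the forward and backward solutions are averages of the data over a smooth flow with bounded derivatives. They remain positive Schwartz functions. For such a function $f$, the quantity $|\nabla f|^2/f$ decreases rapidly. The integrations by parts below are then justified by replacing $\ln f$ with $\ln(f+\delta)$ and letting $\delta\to0$.

## 3) Hamiltonian mechanics with random forces

### a) Paths between two distributions

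Let $\mu=0$ and $X=p\cdot\nabla_x+F\cdot\nabla_p$. Given probability densities $f_0$ and $g_t$, solve

$$\partial_sf+Xf=\tfrac12\Delta_pf,\qquad \partial_sg+Xg=-\tfrac12\Delta_pg,\qquad 0\le s\le t. \tag{10}$$

The integrals $\int f$, $\int g$ and $Z=\int fg$ are constant in time. Thus $Z$ is the mean of $g_t$ at the end of a motion started from $f_0$.

Let brackets denote the average for the density $q=fg/Z$, and put

$$u=\nabla_p\ln g,\qquad v=-\nabla_p\ln f.$$

Then $u-v=\nabla_p\ln q$ and $\partial_sq+Xq=-\frac12\nabla_p\cdot[q(u+v)]$. For a test function $\varphi$, this gives

$$\langle\varphi\rangle'=\langle(\partial_s+X+u\cdot\nabla_p+\tfrac12\Delta_p)\varphi\rangle=\langle(\partial_s+X+v\cdot\nabla_p-\tfrac12\Delta_p)\varphi\rangle. \tag{11}$$

Put $\alpha=\langle\ln f\rangle$ and $\beta=\langle\ln g\rangle$. With $S$ denoting here the entropy of $q$, we obtain

$$\alpha'=-\tfrac12\langle|v|^2\rangle,\qquad \beta'=\tfrac12\langle|u|^2\rangle,\qquad \alpha+\beta+S=\ln Z. \tag{12}$$

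### b) Neighbouring paths

Let $0\le\mu\le\frac12$, and put

$$\nu^2=1-\mu^2/4,\qquad h(r)=\frac{\sin\nu r}{\nu},\qquad G_0(r)=e^{-\mu r/2}h(r),\qquad \nu\tau_*=\frac\pi2+\arcsin\frac\mu2.$$

The function $G_0$ is the response of the harmonic oscillator to a unit impulse. For $\mu=0$ we have $G_0=\sin$ and $\tau_*=\pi/2$.

**Lemma 1.** *Assume Eq.(3). For every path, every $0<\tau\le\tau_*$ and every unit vector $\hat e$, the matrix $G(\tau)=\partial x_{s+\tau}/\partial p_s$ satisfies*

$$\hat e\cdot G(\tau)\hat e\ge G_0(\tau). \tag{13}$$

*Proof.* Put $\xi(r)=e^{\mu r/2}G(r)\hat e$ and $y=\xi''+\nu^2\xi$. The linearized equation gives $y=(\nabla F+1)\xi$. Hence $|y-\xi|\le|\xi|$, that is, $\xi\cdot y\ge|y|^2/2$. Moreover,

$$\xi(r)=h(r)\hat e+\int_0^rh(r-r')y(r')\,dr'.$$

Consequently $\hat e\cdot\xi(\tau)-h(\tau)=\int_0^\tau h(\tau-r)\,\hat e\cdot y(r)\,dr$. In this integral, eliminate $\hat e$ by the preceding formula. With $w(r)=h(\tau-r)/h(r)$, we find

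$$\hat e\cdot\xi(\tau)-h(\tau)\ge\frac12\int_0^\tau w|y|^2-\iint_{0<r'<r<\tau}w(r)h(r-r')|y(r)||y(r')|. \tag{14}$$

The identity $h(r-r')h(\tau)=h(r)h(\tau-r')-h(r')h(\tau-r)$ shows that $w(r)h(r-r')\le h(\tau-r)h(\tau-r')/h(\tau)$. By the Cauchy-Schwarz inequality, the double integral is at most

$$\frac{\left(\int_0^\tau h(\tau-r)|y|\,dr\right)^2}{2h(\tau)}\le\frac{\int_0^\tau h(r)h(\tau-r)\,dr}{2h(\tau)}\int_0^\tau w|y|^2=\frac{1-\nu\tau\cot\nu\tau}{4\nu^2}\int_0^\tau w|y|^2.$$

The last prefactor increases with $\tau$. Since $\nu\tau_*<1.83$, $-\cot\nu\tau_*=\mu/2\nu<0.26$ and $\nu^2\ge15/16$, it is less than $1/2$. So the right side of Eq.(14) is nonnegative. ∎

### c) From momentum to position

The next two lemmas say that uncertainty in the momentum reappears later in the position.

**Lemma 2.** *Assume $\mu=0$ and Eq.(6), and let $r=s+\pi/2$. The entropies of $q$ satisfy*

$$S_x(r)\ge S_{p|x}(s)-[\beta(r)-\beta(s)]. \tag{15}$$

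*This also holds for the actual motion, for which $g\equiv1$ and $\beta\equiv0$.*

*Proof.* Take two paths with the same noise and the same position at time $s$. Let their momenta differ by $\delta p\ne0$. By Eq.(6), the distance $D$ between their positions satisfies $D''+D\ge0$ while it is positive. Hence $D(s+\tau)/\sin\tau$ is nondecreasing for $0<\tau<\pi$, and $D(r)\ge|\delta p|$.

So the map $p_s\mapsto x_r$ has an inverse that increases neither distances nor volumes. Let $\chi$ be the position density of $q_r$, and let $P$ be the transition kernel from $s$ to $r$. It follows that $\int P\chi(x,p)\,dp\le1$ for every $x$.

The law $q_s(z)P(z,dz')\,g_r(z')/g_s(z)$ has marginals $q_s$ and $q_r$. Under this law, the variable

$$\frac{\chi(x')\,g_s(z)}{q_s(p|x)\,g_r(z')}$$

has mean at most 1. By Jensen's inequality its logarithm has nonpositive mean, which is Eq.(15). ∎

**Lemma 3.** *Assume Eq.(3), $0\le\mu\le\frac12$ and $0<\tau\le\tau_*$. For the actual motion,*

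$$N_x(s+\tau)\ge K,\qquad K:=\frac{G_0(\tau)^2}{I(s)}+\int_0^\tau G_0^2. \tag{16}$$

*Proof.* Put $r=s+\tau$. Let $\phi$ be smooth and convex, with bounded gradient and Hessian. Set $Y=\nabla\phi(x_r)$ and $M=\mathbb E\,\Delta\phi(x_r)/n$. Introduce

$$U=-\frac{G_0(\tau)}{I(s)}\nabla_p\ln\rho_s(z_s)+\int_s^rG_0(r-r')\,dB_{r'}.$$

The two terms are independent and centred, so $\mathbb E|U|^2=nK$.

To compute $\mathbb E\,Y\cdot U$, integrate by parts in $p_s$ for the first term and in the Gaussian noise for the second. Each operation produces a trace $\operatorname{tr}(\nabla^2\phi\;\partial x_r/\partial p_{r'})$, with $r'=s$ in the first case. By Lemma 1 and convexity, this trace is at least $G_0(r-r')\Delta\phi$. Therefore $\mathbb E\,Y\cdot U\ge nMK$. The Cauchy-Schwarz inequality then gives

$$nM^2K\le\mathbb E|Y|^2. \tag{17}$$

We now use the theorem of Brenier and McCann [18,19]. There is a convex $\phi$ whose gradient carries the density $\chi$ of $x_r$ to the standard Gaussian density $\Gamma$. It satisfies $\chi=\Gamma(\nabla\phi)\det D^2\phi$ almost everywhere, where $D^2\phi$ is the Alexandrov Hessian. Hence $\mathbb E|\nabla\phi|^2=n$ and $\mathbb E\ln\det D^2\phi=-\frac n2\ln N_x(r)$. The arithmetic-geometric mean inequality and Jensen's inequality give

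$$\mathbb E\operatorname{tr}D^2\phi/n\ge N_x(r)^{-1/2}.$$

To use this $\phi$ in Eq.(17), replace it by $\inf_{x'}[\phi(x')+R|x-x'|]$. This convex function has gradient bounded by $\min(R,|\nabla\phi|)$, and agrees with $\phi$ near almost every point where $|\nabla\phi|<R$. Mollify it and apply Eq.(17). The distributional Laplacian of a convex function dominates the Alexandrov one. Removing the mollification by Fatou's lemma, and then letting $R\to\infty$, we obtain $K/N_x(r)\le1$. ∎

## 4) Liouville theorem

**Theorem 1.** *Assume Eq.(3) and $\mu=0$. For every initial distribution, the state at time $t$ has a density satisfying*

$$\rho(t)\le[2\pi a(t)]^{-n}\qquad(0<\omega t\le\pi), \tag{18}$$

$$\frac1n\ln\rho(t)\le\ln\frac{\omega^2}{\sigma^2}-\Big(1-\frac{3\pi}{2\omega t}\Big)\ln[\pi(\omega t-\pi)]+\frac{\pi}{\omega t}\qquad(\omega t\ge2\pi). \tag{19}$$

In terms of the work, Eq.(19) reads

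$$\rho(t)\le\Big[\Big(1+O\Big(\frac{\ln\omega t}{\omega t}\Big)\Big)\frac{n\omega}{2\pi W_R}\Big]^n.$$

By Eq.(9), the harmonic oscillator attains Eq.(18) and has this same leading behaviour. For $\pi<\omega t<2\pi$, Eq.(18) can be applied to the last half period.

### a) Up to half a period

Fix $\varepsilon>0$ with $t+2\varepsilon\le\pi$. The functions

$$f^0_s=k_{s+\varepsilon},\qquad g^0_s(x,p)=k_{t-s+\varepsilon}(x,-p)$$

solve Eq.(10) for $F=-x$. Their product has integral $Z_0=[2\pi a(t+2\varepsilon)]^{-n}$. For the given force $F$, take as data $f_0$ and $g_t$ arbitrary translates of $f^0_0$ and $g^0_t$. We shall show that $Z\le Z_0$.

**The harmonic drifts.** Put $\ell=a^2/b$ and $m=\sin^2/(2b)$. Let the indices 1 and 2 denote values at $s_1=s+\varepsilon$ and $s_2=t-s+\varepsilon$. By Eq.(9), the drifts associated with $f^0$ and $g^0$ are

$$v_0=\frac{p-m_1x}{\ell_1},\qquad u_0=-\frac{p+m_2x}{\ell_2}.$$

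Therefore

$$u_0+v_0=-2cx+\vartheta(v_0-u_0),\qquad c=\frac{m_1+m_2}{\ell_1+\ell_2},\qquad \vartheta=\frac{\ell_2-\ell_1}{\ell_1+\ell_2}. \tag{20}$$

We claim that

$$\vartheta^2\le c. \tag{21}$$

First, $r/4\le\ell(r)\le r/2$ on $(0,\pi]$. The upper bound is equivalent to $r\cos r\le\sin r$. The lower bound follows from $a^2=\int_0^rb$, because $b(r)/r^3$ is decreasing.

By symmetry, suppose $s_1\le s_2$, so that $s_1\le\pi/2$. Then

$$\ell_2-\ell_1\le\frac\pi2-\frac{3s_1}4\le\frac{\pi^2}{12s_1}\le\frac1{s_1},\qquad \ell_1-\ell_2\le\frac{s_1}4\le\frac1{s_1}.$$

Also $m_1\ge1/s_1$, which is equivalent to $s_1\cos s_1\le\sin s_1$. Thus $\vartheta^2\le|\vartheta|\le c$, as claimed.

**Centring.** A tilde denotes subtraction of the mean under $q$. From now on $f^0,g^0,u_0,v_0$ are evaluated at $\tilde z$. Put $y=\tilde F+\tilde x$. Applying Eq.(3) to two independent samples gives $\langle|\tilde F|^2\rangle\le\langle|\tilde x|^2\rangle$, that is,

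$$2\langle\tilde x\cdot y\rangle\ge\langle|y|^2\rangle. \tag{22}$$

Define $\alpha_*=\alpha-\langle\ln f^0\rangle$ and $\beta_*=\beta-\langle\ln g^0\rangle$. Gibbs' inequality gives $S+\langle\ln(f^0g^0/Z_0)\rangle\le0$. With Eq.(12), this yields at every time

$$\ln(Z/Z_0)\le\alpha_*+\beta_*. \tag{23}$$

Moreover $\alpha_*(0)\le0$ and $\beta_*(t)\le0$. Indeed, among the translates of a Gaussian, the mean logarithm is largest for the one centred at the mean of $q$.

**The comparison.** The mean of $q$ moves with velocity $(\langle p\rangle,\langle F+u\rangle)$, and $\langle u\rangle=\langle v\rangle$. Apply the second form of Eq.(11) to $\ln f^0$ and the first form to $\ln g^0$. With $\delta u=\tilde u-u_0$ and $\delta v=\tilde v-v_0$, we get

$$\alpha_*'=-\tfrac12|\langle v\rangle|^2-\tfrac12\langle|\delta v|^2\rangle+\langle y\cdot v_0\rangle,$$

$$\beta_*'=\tfrac12|\langle u\rangle|^2+\tfrac12\langle|\delta u|^2\rangle-\langle y\cdot u_0\rangle.$$

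Adding Eq.(23) at the times $0$ and $t$, we obtain

$$2\ln\frac Z{Z_0}\le\int_0^t(\alpha_*'-\beta_*')\,ds\le\int_0^t\Big\langle y\cdot(u_0+v_0)-\tfrac12|\delta u|^2-\tfrac12|\delta v|^2\Big\rangle ds. \tag{24}$$

Since $y$ does not depend on $p$, we have $\langle y\cdot(u-v)\rangle=\int y\cdot\nabla_pq=0$. Hence $\langle y\cdot(v_0-u_0)\rangle=\langle y\cdot(\delta u-\delta v)\rangle$. Eqs.(20) and (22) now give

$$\langle y\cdot(u_0+v_0)\rangle\le-c\langle|y|^2\rangle+\vartheta\langle y\cdot(\delta u-\delta v)\rangle\le(\vartheta^2-c)\langle|y|^2\rangle+\tfrac12\langle|\delta u|^2+|\delta v|^2\rangle.$$

By Eq.(21), the integrand in Eq.(24) is nonpositive. Thus $Z\le Z_0$.

Integrate the centre of $f_0$ against the initial law, and the centre of $g_t$ against a nonnegative test function. Letting $\varepsilon\to0$ proves Eq.(18) for $t<\pi$. The case $t=\pi$ follows by continuity in law.

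### b) Long times

Let $f_0$ and $g_t$ be any positive Schwartz probability densities, and put $\tau=\pi/2$. Since $2\pi a(\tau)>1$, Eq.(18) gives $f_s\le1$ and $g_s\le1$ for $\tau\le s\le t-\tau$. Relabel this interval as $[0,L]$, with $L=t-\pi$.

On this interval $\alpha,\beta\le0$. Gibbs' inequality also gives $\alpha+S\le0$ and $\beta+S\le0$, where $S$ and $I$ refer to $q$. By Eq.(12),

$$S\ge\ln Z,\qquad \beta(0)\ge\ln Z,\qquad \beta(L)-\beta(0)\le-\ln Z. \tag{25}$$

Put $\lambda=s/L$ and $w=\lambda(1-\lambda)$. Eq.(12) implies

$$(\beta+\lambda S)'=\tfrac12\langle(1-\lambda)|u|^2+\lambda|v|^2\rangle+\frac SL\ge\frac n2wI+\frac SL.$$

Integrating from $0$ to $L$, we find

$$-\ln Z\ge\int_0^L\Big(\frac n2wI+\frac SL\Big)ds. \tag{26}$$

On $[0,\tau]$ we use $S\ge\ln Z$. For $r\ge\tau$, Lemma 2 and Eq.(8) give

$$S(r)\ge n\ln(2\pi e)-\frac n2\ln[I(r)I(r-\tau)]-[\beta(r)-\beta(r-\tau)].$$

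Since $\beta$ increases, Eq.(25) bounds the integral of the last bracket by $-\tau\ln Z$. We divide the term $wI$ in Eq.(26) equally between the times $r$ and $r-\tau$. At each of these times we use

$$\frac{LwI}4-\frac12\ln I\ge\frac12\Big(1+\ln\frac{Lw}2\Big).$$

The result is

$$-\Big(1+\frac\pi L\Big)\ln Z\ge\frac nL\int_\tau^L\Big[2+\ln(\pi L)+\tfrac12\ln w(r)+\tfrac12\ln w(r-\tau)\Big]dr.$$

Since $\ln w\le0$ and $\int_0^L\ln w=-2L$, we conclude that

$$-\ln Z\ge n\,\frac{(L-\pi/2)\ln(\pi L)-\pi}{L+\pi}.$$

The data were arbitrary, so this proves Eq.(19). ∎

## 5) Boltzmann *H* theorem

### a) Motion without friction

**Theorem 2.** *Let $\mu=0$ and $0\le s<t$, and let $\Delta$ denote the change between these times. Under Eq.(3),*

$$\Delta N\ge\frac{W_R}{n\omega}-\frac{3\pi\sigma^2}{4\omega^2}, \tag{27}$$

$$\Delta N\ge\tfrac14a(t-s)\qquad\text{if }\omega(t-s)\le\pi. \tag{28}$$

*Under Eq.(6) alone, if $S(s)$ is finite,*

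$$\Delta N+\frac{\pi\sigma^2}{8\omega^2}\frac{\Delta S}n\ge\frac{W_R}{n\omega}-\frac{\pi\sigma^2}{4\omega^2}. \tag{29}$$

The oscillator has states with $\Delta N=a(t-s)\le W_R/n\omega$. So the coefficient of $W_R$ in Eqs.(27) and (29) cannot be increased, and Eq.(28) is optimal within a factor 4.

*Proof.* We may take $s=0$ as the initial time. Eq.(7) gives $2N'=NI$, so $N$ increases. Write $N=N(r)$ and $N_+=N(r+\tau)$, with $0<\tau\le\pi/2$. Eq.(8) and Lemma 3 give

$$N_+^2I_+\ge N_x(r+\tau)\ge\frac{\sin^2\tau}{I}+b(\tau). \tag{30}$$

Divide by $N_+$, add $NI$, and use the arithmetic-geometric mean inequality. This gives

$$(N+N_+)'\ge\sin\tau\sqrt{\frac N{N_+}}+\frac{b(\tau)}{2N_+}. \tag{31}$$

Under Eq.(6) alone, Lemma 2 gives Eqs.(30) and (31) for $\tau=\pi/2$, without the term $b$. Under Eq.(3), we also have from Eq.(18)

$$N(r)\ge a(r)/e\qquad(0<r\le\pi). \tag{32}$$

**Short times.** Take $\tau=t/2$ and integrate Eq.(31) over $[0,\tau]$:

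$$\Delta N\ge\frac t2\sin\frac t2\,\sqrt{\frac{N(0)}{N(t)}}.$$

If $N(0)\ge N(t)/4$, this is at least $t^2/4\pi$. That exceeds $a(t)/4$, because $a(t)\le t^2/\sqrt{12}$. Otherwise $\Delta N\ge\frac34N(t)\ge3a(t)/4e$ by Eq.(32). This proves Eq.(28).

**Long times.** Take $\tau=\pi/2$, so that $b=\pi/4$. Define

$$\Phi(r)=N(r)+N(r+\tau)+\frac12\int_r^{r+\tau}\ln N.$$

Since $\sqrt y\ge1+\frac12\ln y$ and $N$ increases, we have

$$\Phi'\ge1+\frac{\pi}{8N_+},\qquad 2N+\frac\pi4\ln N\le\Phi\le2N_++\frac\pi4\ln N_+. \tag{33}$$

Under Eq.(6) alone we still have $\Phi'\ge1$. Integration over $[0,t-\tau]$ gives Eq.(29). That inequality is trivial for $t\le\tau$.

Under Eq.(3), put $R(r)=N(0)+r/2$. We claim that

$$N(t)\ge R(t)-\frac\pi4-\frac\pi8\ln\Big(1+\frac{\pi}{4N(0)}\Big). \tag{34}$$

Suppose $N(t)<R(t)$, since otherwise there is nothing to prove. Let $r_0$ be the last time before $t$ at which $N=R$. If $t-r_0\le\tau$, Eq.(34) follows from monotonicity.

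If $t-r_0>\tau$, integrate Eq.(33) over $[r_0,t-\tau]$, using $N\le R$ on $[r_0,t]$. This gives

$$2N(t)+\frac\pi4\ln R(t)\ge2R(r_0)+\frac\pi4\ln R(r_0)+(t-\tau-r_0)+\frac\pi4\ln\frac{R(t)}{R(r_0+\tau)}.$$

Eq.(34) follows, because $R(r_0+\tau)/R(r_0)\le1+\pi/4N(0)$.

Finally, apply Eq.(34) with $\pi/2$ as the initial time. By Eq.(32), $N(\pi/2)>0.2$, so the logarithm in Eq.(34) is less than 2. Since $N(\pi/2)\ge N(0)$, we obtain $\Delta N\ge(t-3\pi/2)/2$ for $t\ge\pi/2$. For smaller $t$ this is trivial. This is Eq.(27). ∎

### b) Weakly damped motion

With friction the entropy can decrease, and one may ask how low an external force can hold it. A cooling limit set by the maximal stiffness of a trap was recently found in [20]. The next result gives the exact limit for the mean entropy, with nonconservative forces allowed.

**Theorem 3.** *Assume Eq.(3), $0<\mu\le\omega/2$ and $\sigma^2=2\mu T$. If $S(t)$ is bounded, then*

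$$\liminf_{t\to\infty}\frac1t\int_0^tS\,dr\ge n\ln\frac{2\pi eT}{\omega}. \tag{35}$$

*In particular, every steady state with finite entropy and second moments has $S\ge n\ln(2\pi eT/\omega)$. The Gibbs state of the harmonic oscillator gives equality.*

*Proof.* In our units $T=1/2\mu$. The function $J=G_0'+\mu G_0$ satisfies

$$J(0)=1,\qquad J(\tau_*)=0,\qquad (J^2+G_0^2)'=-2\mu G_0^2.$$

Hence $\int_0^{\tau_*}G_0^2=T(1-\kappa)$, where $\kappa=G_0(\tau_*)^2\in(0,1)$. Let the index $+$ denote a time shift by $\tau_*$. Eq.(8), Lemma 3 and the weighted arithmetic-geometric mean inequality give

$$\Big(\frac{N_+}T\Big)^2\ge\frac1{TI_+}\Big(\frac\kappa{TI}+1-\kappa\Big)\ge(TI_+)^{-1}(TI)^{-\kappa}.$$

Put $\psi=\ln(N/T)$. By Eq.(7), $\psi'=\mu(TI-1)\ge\mu\ln(TI)$. Therefore

$$2\mu\psi_++\psi_+'+\kappa\psi'\ge0.$$

Integrate this over $[0,t]$ and use $\psi(\tau_*)\ge\psi(0)-\mu\tau_*$:

$$2\mu\int_{\tau_*}^{t+\tau_*}\psi\,dr+\psi(t+\tau_*)+\kappa\psi(t)\ge(1+\kappa)\psi(0)-\mu\tau_*.$$

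This inequality survives the approximation of Section 2. Dividing by $t$ and letting $t\to\infty$ proves Eq.(35). ∎

## 6) Concluding remarks

For Newtonian motion under a white random force, we have replaced Eq.(1) by inequalities valid for arbitrary initial states. The phase density must decay at least like the inverse $n$-th power of the random work. The quantity that must grow in proportion to this work is the phase area $N$, rather than the entropy. The optimal coefficient depends only on the stiffness of the force, and the harmonic oscillator is the extremal case.

In particular, without friction no force obeying Eq.(3) can bring the ensemble back to an earlier distribution, even with time-dependent driving and momentum reversals at chosen times. Reversals preserve $N$, and Theorem 2 bounds its growth between them.

The results have limits. The random force in Eq.(2) supplies energy, so they do not concern an isolated deterministic gas. Singular interactions are excluded by the Lipschitz assumption. Eq.(18) is exact, but we have proved it only up to half a period. Eqs.(19) and (27) are optimal in their leading terms. We do not know whether $\rho\le[2\pi a(t)]^{-n}$ and $\Delta N\ge a(t-s)$ hold without correction at all times.
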